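\documentclass[10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Gf}{\Gamma_{\rm free}}

\begin{document}

\title{Distance-independent atomic dipole-dipole interactions of maximal strength across a passive interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two atoms at mirror-image positions on opposite sides of a rough, partially transparent mirror have been predicted to interact weakly at any distance. Here we determine how strong such an interaction can be. We specify a fixed, lossless and reciprocal scattering operator which couples every point on an axis to its mirror image. In units of the free-space decay rate, the modulus of the coupling is $0.977$ for dipoles parallel to the interface and exactly $1$ for suitably tilted dipoles, whatever the distance. We prove that both values are optimal among passive interfaces which act on propagating waves. A second interface couples an entire half-plane to its mirror image with a strength above $0.61$. A half-space cannot be coupled in this way: the laterally averaged squared coupling, integrated over depth, never exceeds $3/5$ of a wavelength. This sum rule is sharp, and it excludes the rough-mirror mechanism.
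\end{abstract}

\maketitle

\section{Introduction}

In 1954, Dicke \cite{Dicke} showed that two atoms which are much closer than a wavelength radiate as one system. If they share a single excitation, their symmetric state decays at twice the single-atom rate $\Gf$ and their antisymmetric state does not decay at all. At a general distance, the two rates are $\Gf(1\pm{\rm Re}\,g)$, where $g$ is a dimensionless complex coupling constant. In free space, $|g|$ falls off at least inversely with the distance.

Furtak-Wells {\em et al.}~\cite{FW} proposed a way around this decline. They considered a partially transparent mirror with one smooth and one rough side, and predicted a coupling which depends only on the distance between one atom and the mirror image of the other. A single fixed interface would then connect an atom at {\em any} depth to one specific partner. At mirror-image positions, Eq.~(10) of Ref.~\cite{FW} gives $g=t_ar_b/4$, where $t_a$ and $r_b$ are transmission and reflection coefficients. This equals $1/8$ in the example considered there. The proposal raises two questions. How large can such a coupling be, and for which sets of positions can it exist?

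In this paper we answer both questions, using an interface of a different kind. Suppose an atom sits on the $x$ axis at depth $h$. A plane wave which it emits at an angle $\vartheta$ to the axis reaches the origin with the phase $k_0h\cos\vartheta$. If the wave leaves the interface at an angle $\vartheta'$, it gains the additional phase $k_0h\cos\vartheta'$ on its way to the mirror image of the atom. Hence, if the interface redirects light such that
\begin{equation}\label{rule}
\cos\vartheta+\cos\vartheta'=1\,,
\end{equation}
all waves arrive in phase, for all $h$ at once. As we shall see, this yields $|g|=0.977$ for dipoles parallel to the interface, almost eight times the above value, and $|g|=1$ for suitably tilted dipoles. We then prove that no passive interface does better. Finally, we show that distance-independent coupling to mirror images is possible on a line and on a half-plane, but not throughout a half-space. The last statement contradicts the mechanism of Ref.~\cite{FW}, and we identify the step which causes the disagreement.

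Strong interactions between distant atoms are already known for special positions. K\"astel and Fleischhauer \cite{KF} found perfect sub- and superradiance across a negative-index slab, provided the atomic distance equals twice the slab thickness to within a fraction of a wavelength. Metasurfaces \cite{Jha} and aplanatic lenses \cite{Olivera} likewise couple atoms near their foci. Nanofibres \cite{Solano} and non-local metasurfaces \cite{Riley,Eyles} allow variable distances, but the emitters must lie in the near field of the structure, and each one couples to many others. Interactions with lateral mirror images occur inside confocal cavities \cite{Vaidya}. In classical optics, Eq.~(\ref{rule}) is a version of Herschel's condition for axial imaging \cite{BW}, here with longitudinal magnification $-1$. Micro-optical sheets which invert depth are also known, but they give up the continuity of the wave fronts \cite{Courtial}. To our knowledge, neither full-strength coupling to the mirror image at all depths nor the bounds below have been obtained before.

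\section{Results}

\subsection{Atoms, plane waves and the interface}

We consider a linear, time-independent and passive interface which occupies a layer around the $x=0$ plane. It may be thick, rough, absorbing and laterally structured. Two two-level atoms $a$ and $b$ are placed in vacuum at ${\bm r}_a$ and ${\bm r}_b$, with $x_a>0>x_b$. They have the transition frequency $\omega_0=ck_0=2\pi c/\lambda_0$ and real unit dipole vectors ${\bm d}_a$ and ${\bm d}_b$. A tilde reverses the $x$ component of a vector. Our two assumptions correspond to those of Ref.~\cite{FW}:
\begin{enumerate}
\item The atoms are so far from the interface that evanescent waves can be neglected.
\item All propagation delays are short compared with $1/\Gf$, so that the Born--Markov approximation applies.
\end{enumerate}

Let ${\cal S}$ be the hemisphere of unit vectors ${\bm n}=(u,\sqrt{1-u^2}\cos\varphi,\sqrt{1-u^2}\sin\varphi)$ with $u=\cos\vartheta\in(0,1)$ and $\dd{\bm n}=\dd u\,\dd\varphi$. A wave of frequency $\omega_0$ which arrives from the right and its transmitted part can be written as
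\begin{equation}\label{waves}
{\bm E}_{\rm in}({\bm r})=\int_{\cal S}\dd{\bm n}\,{\bm\psi}({\bm n})\,\ee^{-\ii k_0{\bm n}\cdot{\bm r}}\,,\qquad
{\bm E}_{\rm tr}({\bm r})=\int_{\cal S}\dd{\bm n}\,\tilde{\bm\chi}({\bm n})\,\ee^{\ii k_0\tilde{\bm n}\cdot{\bm r}}\,,\qquad
{\bm\chi}=T{\bm\psi}\,,
\end{equation}
with ${\bm\psi}({\bm n})$ and ${\bm\chi}({\bm n})$ orthogonal to ${\bm n}$. This defines the transmission operator $T$. The power of a wave is proportional to $\|{\bm\psi}\|^2=\int_{\cal S}\dd{\bm n}\,|{\bm\psi}|^2$. Passivity therefore implies
\begin{equation}\label{passive}
\|T\|\le1\,.
\end{equation}
Round brackets denote the bilinear form $({\bm\chi},{\bm\psi})=\int_{\cal S}\dd{\bm n}\,{\bm\chi}\cdot{\bm\psi}$, without complex conjugation. A reciprocal interface transmits light from the left with the transposed operator $T^{\rm T}$. If $T$ is unitary, such an interface is lossless and does not reflect.

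\subsection{Dynamics of atomic states}

For atoms near any passive reciprocal structure at zero temperature, macroscopic quantum electrodynamics yields the master equation \cite{Dung}
\begin{gather}
\dot\rho_{\rm A}=-\frac{\ii}{\hbar}\big(H_{\rm cond}\rho_{\rm A}-\rho_{\rm A}H^\dagger_{\rm cond}\big)+\sum_{i,j}{\rm Re}\,\Gamma^{(ij)}\,\sigma_i^-\rho_{\rm A}\sigma_j^+\,,\notag\\
H_{\rm cond}=H_{\rm A}-\frac{\ii\hbar}{2}\sum_{i,j}\Gamma^{(ij)}\sigma_j^+\sigma_i^-\,,\qquad
\Gamma^{(ij)}=-\frac{6\pi\ii}{k_0}\,\Gf\;{\bm d}_j\cdot G({\bm r}_j,{\bm r}_i)\,{\bm d}_i\,.\label{master}
\end{gather}
Here $\sigma_i^-=|1\rangle_{ii}\langle2|$, $G$ is the classical Green tensor at $\omega_0$, and the free-space Lamb shift is absorbed into the atomic Hamiltonian $H_{\rm A}$. We write $\Gamma^{(ab)}=\Gamma^{(ba)}=g\,\Gf$. As shown in Methods,
\begin{equation}\label{g}
g=\big({\bm\psi}_{\tilde{\bm r}_b,\tilde{\bm d}_b},\,T{\bm\psi}_{{\bm r}_a,{\bm d}_a}\big)\qquad{\rm with}\qquad
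{\bm\psi}_{{\bm r},{\bm d}}({\bm n})=\sqrt{\frac{3}{4\pi}}\,\big[{\bm d}-({\bm d}\cdot{\bm n}){\bm n}\big]\,\ee^{\ii k_0{\bm n}\cdot{\bm r}}\,.
\end{equation}
Since $\|{\bm\psi}_{{\bm r},{\bm d}}\|=1$, we always have $|g|\le1$. In the absence of reflection, $\Gamma^{(aa)}=\Gamma^{(bb)}=\Gf$. The states $|\pm\rangle=(|12\rangle\pm|21\rangle)/\sqrt2$ then have the decay rates and frequency shifts
\begin{equation}\label{rates}
\Gamma_\pm=\Gf\,(1\pm{\rm Re}\,g)\,,\qquad\Delta_\pm=\pm\tfrac12\Gf\,{\rm Im}\,g\,.
\end{equation}

\subsection{Dicke sub- and superradiance at any distance}

Suppose both atoms lie on the $x$ axis and ${\bm d}_a=\tilde{\bm d}_b={\bm d}$. We describe each wave by its components along the polar and azimuthal unit vectors. For fixed $u$, these form an element ${\bm\psi}(u)$ of the space ${\cal K}$ of square-integrable two-component functions of $\varphi$. For a dipole at depth $h$ on the axis, Eq.~(\ref{g}) gives
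\begin{equation}\label{p}
{\bm\psi}_h(u)=\sqrt{p(u)}\;\ee^{\ii k_0hu}\,{\bm e}(u)\,,\qquad
p(u)=\tfrac34\big[1+d_x^2+(1-3d_x^2)u^2\big]\,,
\end{equation}
where ${\bm e}(u)$ is a real unit vector in ${\cal K}$ which does not depend on $h$. The function $p$ is a monotonic probability density on $(0,1)$ with $p\le3/2$.

Let $W(u)$ be the reflection of ${\cal K}$ in the hyperplane orthogonal to ${\bm e}(u)-{\bm e}(1-u)$, or the identity if this vector vanishes. It exchanges ${\bm e}(u)$ and ${\bm e}(1-u)$. We define the {\em inverting interface} by
\begin{equation}\label{Tstar}
(T_\star{\bm\psi})(u)=W(u)\,{\bm\psi}(1-u)\,.
\end{equation}
It redirects light according to Eq.~(\ref{rule}) and matches it to the dipole pattern on the new cone of directions. The map $u\mapsto1-u$ preserves solid angles, and $W(u)=W(1-u)$ is real, symmetric and orthogonal. Hence $T_\star$ is unitary and symmetric, and the interface conserves energy exactly.

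Let $L=x_a-x_b$ be the actual distance of the atoms and let $\xi=k_0(x_a+x_b)$ be the effective distance between atom $a$ and the mirror image of atom $b$. Our main result is
\begin{equation}\label{main}
g=\ee^{\ii k_0L/2}\int_0^1\dd u\,\sqrt{p(u)\,p(1-u)}\;\cos\big[\xi\,(u-\tfrac12)\big]\,.
\end{equation}
The distance $L$ enters only through a phase. At mirror-image positions, the strength of the interaction is
\begin{equation}\label{eta}
|g|=\eta\equiv\int_0^1\dd u\,\sqrt{p(u)\,p(1-u)}\,.
\end{equation}
We find that $\eta>0.87$ for every ${\bm d}$, and that $\eta=0.977$ for dipoles parallel to the interface. At the magic angle, where $d_x^2=1/3$, the density $p$ is constant and
\begin{equation}\label{magic}
g=\ee^{\ii k_0L/2}\;\frac{\sin(\xi/2)}{\xi/2}\,.
\end{equation}
Whenever both atoms are the same whole number of wavelengths away from the $x=0$ plane, we obtain $\Gamma_+=2\Gf$ and $\Gamma_-=0$. Moving both outwards by $\lambda_0/4$ makes the interaction purely coherent.

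The construction extends to two dimensions. For dipoles along the $y$ axis, Methods gives a passive, reciprocal and reflectionless interface which couples every point $(h,y,0)$ to its mirror image with
\begin{equation}\label{plane}
g=\eta_2\,\ee^{\ii k_0h}\,,\qquad\eta_2\ge\frac{15}{4\pi}-\frac{1}{\sqrt3}>0.61\,,
\end{equation}
where $\eta_2$ depends neither on $h$ nor on $y$.

\subsection{Limits for all passive interfaces}

The following three bounds hold for every $T$ which obeys Eq.~(\ref{passive}). First, let $g(h)$ be the coupling of two atoms at $(\pm h,0,0)$ with ${\bm d}_a=\tilde{\bm d}_b={\bm d}$. Let $I$ be any interval of depths of length $\ell\ge1/k_0$. If $d_x^2\le3/5$, which includes parallel and magic-angle dipoles, then
\begin{equation}\label{opt}
\left[\frac1\ell\int_I\dd h\,|g(h)|^2\right]^{1/2}\le\eta+\epsilon_\ell\,,\qquad
\epsilon_\ell=2\sqrt{\frac{3+2\ln(k_0\ell)}{k_0\ell}}\,.
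\end{equation}
Since $\epsilon_\ell\to0$ for large $\ell$, the constant $\eta$ is exactly the largest coupling strength which can be maintained at all distances.

Second, for every ${\bm d}$,
\begin{equation}\label{phase}
\left|\frac1\ell\int_I\dd h\,g(h)\right|\le\tfrac32\,\epsilon_\ell\,.
\end{equation}
Hence $g(h)$ cannot be a non-zero constant. A distance-dependent phase, like the one in Eq.~(\ref{main}), is unavoidable.

Third, let $g(h,{\bm\varrho})$ be the coupling of two atoms at $(\pm h,{\bm\varrho})$, with ${\bm\varrho}=(y,z)$ and arbitrary fixed ${\bm d}_a$ and ${\bm d}_b$. If $B$ is a square of area $|B|$, then for every finite interval $I$
\begin{equation}\label{sum}
\limsup_{|B|\to\infty}\;\frac1{|B|}\int_B\dd^2{\bm\varrho}\int_I\dd h\,|g(h,{\bm\varrho})|^2\le\frac35\,\lambda_0\,.
\end{equation}
The constant $3/5$ in this sum rule cannot be lowered. The correction for finite $B$ is bounded independently of $T$, so the sum rule also holds after averaging over any ensemble of random surfaces.

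\section{Discussion}

\subsection{Consequences for rough mirrors and flat lenses}

Suppose an interface provides a coupling of modulus at least $g_0$ at all lateral positions. By Eq.~(\ref{sum}), it can do so only over a range of depths $\ell\le3\lambda_0/(5g_0^2)$. The rough mirror of Ref.~\cite{FW} has no preferred lateral position. Its predicted coupling $g_0=1/8$ can therefore not persist over more than $39$ wavelengths, whatever the shape of the surface.

The origin of the disagreement is as follows. For a lossless mirror with reflection operators $R_a$ and $R_b$ and left-to-right transmission operator $T'$, energy conservation requires
\begin{equation}
R_b^\dagger\,T+T'^\dagger R_a=0\,.
\end{equation}
The two terms describe the overlap of the light from the two atoms on the left and on the right of the mirror. Ref.~\cite{FW} keeps the first term and discards the second, on the grounds that rough reflection is random. However, the two terms cancel for each individual surface, and hence also on average. Absorption offers no way out, since Eq.~(\ref{sum}) only uses passivity.

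The sum rule also quantifies the gain over flat lenses. For any interface which is invariant under lateral translations, including the negative-index slab of Ref.~\cite{KF}, the mean of $|g|^2$ over a range of depths $\ell$ is at most $3\lambda_0/(5\ell)$. For the inverting interface it equals $\eta^2$ for every $\ell$. This is possible because the inverting interface singles out an axis. The atoms must be positioned with sub-wavelength accuracy, but the tolerance does not shrink with distance. Indeed, by Eq.~(\ref{g}), displacements ${\bm\delta}_a$ and ${\bm\delta}_b$ change $g$ by at most $k_0(|{\bm\delta}_a|+|{\bm\delta}_b|)$.

\subsection{Finite realisations}

Eq.~(\ref{Tstar}) is an idealisation. It involves grazing waves, whose delays are long, and infinitely many modes. Neither feature is essential.

Suppose only directions with $u>u_0$ are transmitted, and $1-u$ is replaced by $1+u_0-u$ in the construction. For magic-angle dipoles, the calculation which leads to Eq.~(\ref{main}) then gives $|g|=1-u_0$ at all mirror-image positions. This equals the squared norm of the accepted part of ${\bm\psi}_h$. Hence no interface with this angular aperture does better, even for a single pair of positions. The delay outside the interface is now at most $L/(u_0c)$.

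Next suppose that only the depths from $j_0\lambda_0$ to $(j_0+M)\lambda_0$ are needed, with integers $j_0$ and $M$. For magic-angle dipoles and any integer $\mu\ge1$, we show in Methods that
\begin{equation}\label{modes}
|g|\ge1-\frac{2}{\pi^2\mu}
\end{equation}
can be reached throughout this range by transmitting only $N=M+2\mu+1$ modes. For example, $M+43$ modes give $|g|>0.99$. Conversely, $|g|\ge g_0$ throughout the range requires $N\ge g_0(M+1)$. The cost is therefore one mode per wavelength of range. Any passive transformation of finitely many modes can in principle be built from beam splitters and phase shifters \cite{Reck,Miller13}, although non-local transformations require a minimum thickness \cite{Miller23}.

A simpler device exists at the level of ray optics, in the form of a geometrical transformer \cite{Bryngdahl}. Consider two identical, polarisation-preserving phase plates a distance $w$ apart, each at a distance $f$ from one atom. Let $R(f\tan\vartheta)=f\tan\vartheta'$ with $\cos\vartheta+\cos\vartheta'=1+u_0$, and choose the radial phase profile $\Phi$ of the plates such that
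\begin{equation}
\frac{\Phi'(\varrho)}{k_0}=\frac{R(\varrho)-\varrho}{\sqrt{w^2+[R(\varrho)-\varrho]^2}}-\frac{\varrho}{\sqrt{f^2+\varrho^2}}\,.
\end{equation}
Consider a path between the atoms which crosses the plates at the same azimuth and at radii $\varrho$ and $\varrho'$. Since $R(R(\varrho))=\varrho$, both partial derivatives of its total phase vanish when $\varrho'=R(\varrho)$. These paths are therefore rays of equal phase. They implement the finite-aperture version of Eq.~(\ref{Tstar}) with $W=1$. For dipoles parallel to the plates,
\begin{equation}
|g|=\frac34\int_{u_0}^1\dd u\,\big[1+u(1+u_0-u)\big]=\frac18(1-u_0)(7+4u_0+u_0^2)\,.
\end{equation}
For an aperture angle of $60^\circ$, this is $37/64$. An ideal lens of the same aperture gives $\frac34\int_{1/2}^1\dd u\,(1+u^2)=38/64$, but only at its foci \cite{Olivera}. If both atoms move outwards by $\delta$, the phases of the rays through the two plates differ only in second order in $\delta$. For $w$ of order $f$, we therefore estimate a working range $|\delta|\ll\sqrt{\lambda_0f}$, compared with $|\delta|\lesssim\lambda_0$ for the lens. None of our other results relies on this ray-optical estimate.

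\subsection{Predictions for fluorescence lifetime measurements}

Suppose the atoms are at mirror-image positions with $h/\lambda_0$ an integer, and each is excited incoherently with a probability $P_{\rm e}\ll1$. To first order in $P_{\rm e}$, the states $|\pm\rangle$ both have the population $P_{\rm e}$. The photon emission rate is then
\begin{equation}
{\cal I}(t)=P_{\rm e}\big(\Gamma_+\ee^{-\Gamma_+t}+\Gamma_-\ee^{-\Gamma_-t}\big)\,,\qquad\Gamma_\pm=(1\pm\eta)\,\Gf\,.
\end{equation}
For parallel dipoles, half of the light emerges with about $44$ times the natural lifetime. For $g=1/8$, the corresponding factor is only $8/7$. At the magic angle, half of the excitation remains trapped in the maximally entangled state $|-\rangle$.

The same interface can serve many pairs at once. Consider magic-angle atoms at $x=\pm m_j\lambda_0$ with distinct integers $m_j$. By Eq.~(\ref{magic}), each atom couples with $g=1$ to its own partner and with $g=0$ to all other atoms on the far side. Atoms on the same side have the free-space coupling $\ee^{\ii\zeta}/(\ii\zeta)$ with $\zeta=2\pi|m_j-m_l|$, which is purely imaginary. The dissipative part of Eq.~(\ref{master}) therefore separates exactly into independent Dicke pairs. The only cross talk is a coherent exchange at the rate $\Gf/(4\pi|m_j-m_l|)$.

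\section{Conclusions}

We have shown that a single passive scattering operator can couple every point on an axis to its mirror image with the full Dicke strength. For all dipoles with $d_x^2\le3/5$, we determined the largest possible distance-independent coupling. A half-plane can also be coupled to its mirror image, while a sharp sum rule excludes the same for a half-space. These results concern propagating waves and Markovian dynamics. We have not given a full-wave design of a specific material structure. This task remains open, as do the optimal constants for $d_x^2>3/5$ and for the half-plane.

\section{Methods}

From here on we measure lengths in units of $1/k_0$, so that $k_0=1$ and $\lambda_0=2\pi$.

\subsection{The coupling constant $g$}

For $x<x_a$, the propagating part of the Weyl expansion of the free Green tensor is \cite{NH}
\begin{equation}
G_0({\bm r},{\bm r}_a)\,{\bm d}_a=\frac{\ii}{8\pi^2}\int_{\cal S}\dd{\bm n}\,\big[{\bm d}_a-({\bm d}_a\cdot{\bm n}){\bm n}\big]\,\ee^{-\ii{\bm n}\cdot({\bm r}-{\bm r}_a)}\,.
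\end{equation}
Hence $-6\pi\ii\,G_0{\bm d}_a$ is the incoming wave of Eq.~(\ref{waves}) with amplitude $\sqrt{3/4\pi}\,{\bm\psi}_{{\bm r}_a,{\bm d}_a}$. With ${\bm\chi}=T{\bm\psi}_{{\bm r}_a,{\bm d}_a}$, Eq.~(\ref{master}) gives
\begin{equation}
g=\sqrt{\frac3{4\pi}}\int_{\cal S}\dd{\bm n}\;\tilde{\bm d}_b\cdot{\bm\chi}({\bm n})\,\ee^{\ii{\bm n}\cdot\tilde{\bm r}_b}\,.
\end{equation}
Since ${\bm\chi}$ is transverse, this is Eq.~(\ref{g}). To verify the expression for the power, we introduce ${\bm q}=(n_y,n_z)$, for which $\dd^2{\bm q}=u\,\dd{\bm n}$. The lateral Fourier amplitude of ${\bm E}_{\rm in}$ is ${\bm\psi}/u$. Its flux through a plane of constant $x$ is therefore proportional to $\int\dd^2{\bm q}\;u\,|{\bm\psi}/u|^2=\|{\bm\psi}\|^2$.

\subsection{The inverting interface}

From Eqs.~(\ref{p}) and (\ref{Tstar}), we see that $(T_\star{\bm\psi}_h)(u)=\sqrt{p(1-u)}\,\ee^{\ii h(1-u)}{\bm e}(u)$. The atoms are at the depths $x_a$ and $-x_b$, so that
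\begin{equation}
g=\int_0^1\dd u\,\sqrt{p(u)p(1-u)}\;\ee^{\ii[x_a(1-u)-x_bu]}\,.
\end{equation}
The phase equals $L/2-\xi v$ with $v=u-1/2$. Since the square root is even in $v$, Eq.~(\ref{main}) follows.

For $d_x=0$, the integrand of Eq.~(\ref{eta}) is $\frac34\sqrt{\alpha^2+\beta}$ with $\alpha=\frac54+\frac35v^2$ and $\beta=\frac{16}{25}v^4$. Both $\alpha$ and $\sqrt{\alpha^2+\beta}$ lie between $5/4$ and $\sqrt2$, so their difference lies between $\beta/\sqrt8$ and $2\beta/5$. The integrals of $\alpha$ and $\beta$ are $13/10$ and $1/125$. Hence $0.9771\le\eta\le0.9774$.

For $d_x^2=1$, the integrand is $\frac32\sqrt{1/4-v^2}\sqrt{9/4-v^2}$. Concavity in $v^2$ gives $\sqrt{9/4-v^2}\ge\frac32-(6-4\sqrt2)v^2$, and thus $\eta\ge3\pi(9+2\sqrt2)/128>0.87$. Since $p$ is affine in $d_x^2$ and the geometric mean is concave, $\eta>0.87$ for all ${\bm d}$.

To derive Eq.~(\ref{modes}), we set $p=1$. Then $T_\star{\bm\psi}_h=\ee^{\ii h}{\bm\psi}_h^*$, and the vectors ${\bm\psi}_{2\pi j}$ with integer $j$ form an orthonormal basis of the closed span of all ${\bm\psi}_h$. Let $\Pi_N$ project onto those with $j_0-\mu\le j\le j_0+M+\mu$. We take $T=T_\star\Pi_N$ and let all other light be absorbed. Since $T_\star$ is symmetric, $g=(T_\star{\bm\psi}_h,\Pi_N{\bm\psi}_h)=\ee^{\ii h}\|\Pi_N{\bm\psi}_h\|^2$. The overlap of ${\bm\psi}_h$ with ${\bm\psi}_{2\pi j}$ has modulus at most $2/|h-2\pi j|$. For $h$ in the required range, this gives
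\begin{equation}
1-|g|\le\frac2{\pi^2}\sum_{l>\mu}\frac1{l^2}\le\frac2{\pi^2\mu}\,.
\end{equation}
Conversely, the ${\bm\psi}_{2\pi j}$ and their complex conjugates are both orthonormal families. Hence $\sum_j|g(2\pi j)|$ is at most the trace norm of $T$, which is at most $N$ for a contraction of rank $N$.

\subsection{An interface for a half-plane}

Let ${\bm d}=\hat{\bm y}$ and ${\bm r}=(h,y,0)$, and now put $v=n_y$ and $\gamma=\sqrt{1-v^2}$. Each pair $(u,v)$ with $0<u<\gamma$ labels two directions, each with $\dd{\bm n}=\dd u\,\dd v/\sqrt{\gamma^2-u^2}$. The power of ${\bm\psi}_{{\bm r},{\bm d}}$ therefore has the density
\begin{equation}
P(u,v)=\frac3{2\pi}\,\frac{\gamma^2}{\sqrt{\gamma^2-u^2}}\,.
\end{equation}
Let ${\cal D}$ be the region with $|v|<\sqrt3/2$ and $1-\gamma<u<\gamma$. It is invariant under $(u,v)\mapsto(1-u,-v)$, and this substitution defines a symmetric unitary operator $J$ on $L^2({\cal D})$. The map $Vf=f\,{\bm\psi}_{{\bm0},{\bm d}}/\sqrt P$ is a real isometry from $L^2({\cal D})$ into the space of waves, and $V^\dagger{\bm\psi}_{{\bm r},{\bm d}}=\sqrt P\,\ee^{\ii(hu+yv)}$. We take $T=VJV^\dagger$ and let all other light be absorbed. Eq.~(\ref{g}) then gives $g=\eta_2\,\ee^{\ii h}$ with
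\begin{equation}
\eta_2=\int_{\cal D}\dd u\,\dd v\,\sqrt{P(u,v)\,P(1-u,-v)}\,.
\end{equation}
On ${\cal D}$ we have $\sqrt{(\gamma^2-u^2)(\gamma^2-(1-u)^2)}\le\gamma^2-\frac14\le\frac34\gamma^2$. The integrand is therefore at least $\sqrt3\,\gamma/\pi$, and
\begin{equation}
\eta_2\ge\frac{\sqrt3}\pi\int_{-\sqrt3/2}^{\sqrt3/2}\dd v\,\gamma\,(2\gamma-1)=\frac{\sqrt3}\pi\left(\frac{5\sqrt3}4-\frac\pi3\right),
\end{equation}
which is Eq.~(\ref{plane}).

\subsection{Localising an arbitrary transmission operator}

A general $T$ need not have an integral kernel. We therefore first approximate it in the region of interest. Let $\tau$ be a contraction on $L^2(\mathbb R^\nu)$, with $\nu=1$ or $2$, and let $f_a$ and $f_b$ be unit vectors of bounded support. We consider functions of the form
\begin{equation}\label{form}
g({\bm y})=\big(\ee^{\ii{\bm q}\cdot{\bm y}}f_b,\;\tau\,\ee^{\ii{\bm q}\cdot{\bm y}}f_a\big)\,.
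\end{equation}
For an interval or square $B$, let $\Pi$ be the orthogonal projector with the kernel $\Pi({\bm q},{\bm q}')=(2\pi)^{-\nu}\int_B\dd{\bm y}\,\ee^{\ii({\bm q}-{\bm q}')\cdot{\bm y}}$. Let $g_B$ be the function in Eq.~(\ref{form}) with $\tau$ replaced by $\tau_B=\Pi^{\rm T}\tau\,\Pi$.

The operator $\tau_B$ has the bounded kernel $\tau_B({\bm q}',{\bm q})=(\Pi(\cdot,{\bm q}'),\tau\,\Pi(\cdot,{\bm q}))$. As a function of ${\bm q}'$, this kernel is the image of $\Pi(\cdot,{\bm q})$ under the contraction $\Pi^{\rm T}\tau$. Moreover, $\|\Pi(\cdot,{\bm q})\|^2=\Pi({\bm q},{\bm q})=|B|/(2\pi)^\nu$. The same argument applies to $\tau^{\rm T}$. Hence
\begin{equation}\label{rows}
\int\dd{\bm q}'\,|\tau_B({\bm q}',{\bm q})|^2\le\frac{|B|}{(2\pi)^\nu}\,,\qquad
\int\dd{\bm q}\,|\tau_B({\bm q}',{\bm q})|^2\le\frac{|B|}{(2\pi)^\nu}\,.
\end{equation}

To bound the error, we note that $|g-g_B|\le\sum_{i=a,b}\|(1-\Pi)\,\ee^{\ii{\bm q}\cdot{\bm y}}f_i\|$. Let $\hat f$ denote the unitary Fourier transform of $f$. The square of each norm is then the integral of $|\hat f_i({\bm z})|^2$ over all ${\bm z}$ with ${\bm y}+{\bm z}\notin B$. Averaging over ${\bm y}\in B$ gives
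\begin{equation}\label{error}
\left[\frac1{|B|}\int_B\dd{\bm y}\,|g-g_B|^2\right]^{1/2}\le\delta_B(f_a)+\delta_B(f_b)\,,\qquad
\delta_B(f)^2=\int\dd{\bm z}\,|\hat f({\bm z})|^2\,\frac{|B\setminus(B-{\bm z})|}{|B|}\,.
\end{equation}
The quantity $\delta_B(f)$ is at most one and does not depend on $\tau$. By dominated convergence, it tends to zero as $B$ grows.

\subsection{The bounds on a line}

Let $V$ now be the real isometry $(Vf)(u)=f(u)\,{\bm e}(u)$, and let $\tau=V^\dagger TV$, extended by zero outside $(0,1)$. Then $g(h)$ has the form (\ref{form}) with $\nu=1$ and $f_a=f_b=f=\sqrt p$. We choose $B=I$.

The function $f$, extended by zero, has total variation $2\max f\le\sqrt6$. Therefore $|\hat f(z)|^2\le3/(\pi z^2)$. Using this bound for $|z|>1$ and the normalisation of $\hat f$ for $|z|\le1$, we find that
\begin{equation}
\ell\,\delta_I(f)^2=\int\dd z\,|\hat f(z)|^2\min(|z|,\ell)\le1+\frac6\pi(1+\ln\ell)\le3+2\ln\ell\,.
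\end{equation}
The error in Eq.~(\ref{error}) is thus at most $\epsilon_\ell$. It remains to bound
\begin{equation}
g_I(h)=\int_0^2\dd s\,\ee^{\ii hs}A(s)\,,\qquad A(s)=\int\dd u\,\sqrt{p(u)\,p(s-u)}\;\tau_I(s-u,u)\,,
\end{equation}
where both $u$ and $s-u$ are restricted to $(0,1)$. For any positive weight $\Omega(u)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|A(s)|^2\le F(s)\int\dd u\,\frac{p(u)}{\Omega(u)}\,|\tau_I(s-u,u)|^2\,,\qquad F(s)=\int\dd u\,\Omega(s-u)\,p(u)\,.
\end{equation}

To prove Eq.~(\ref{opt}), we take $\Omega(u)=\sqrt{p(u)/p(1-u)}$. Then $F(1)=\int_0^1\dd u\,p/\Omega=\eta$. We claim that $F(s)\le\eta$ for all $s$. The condition $d_x^2\le3/5$ ensures that the ratio $\kappa=p(1)/p(0)=2(1-d_x^2)/(1+d_x^2)$ lies in $[1/2,2]$.

Suppose first that $\kappa\ge1$. Then $p$ is non-decreasing, and $\Omega$ grows from $\kappa^{-1/2}$ to $\kappa^{1/2}$. For $s\le1$, this implies $F(s)=\int_0^s\dd u\,\Omega(s-u)p(u)\le F(1)$. For $1<s<2$,
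\begin{align}
F'(s)&=-\Omega(1)\,p(s-1)+\int_{s-1}^1\dd u\,\Omega'(s-u)\,p(u)\notag\\
&\le-\kappa^{1/2}p(0)+\big(\kappa^{1/2}-\kappa^{-1/2}\big)\,p(1)=\kappa^{1/2}(\kappa-2)\,p(0)\le0\,.
\end{align}
If $\kappa<1$, we replace $p(u)$ by $p(1-u)$. This turns $\kappa$ into $1/\kappa$ and $F(s)$ into $F(2-s)$, so the claim holds again.

Plancherel's theorem and Eqs.~(\ref{rows}) and (\ref{CS}) now yield
\begin{equation}
\int_{\mathbb R}\dd h\,|g_I|^2=2\pi\int_0^2\dd s\,|A(s)|^2\le2\pi\eta\;\frac\ell{2\pi}\int_0^1\dd u\,\frac{p(u)}{\Omega(u)}=\eta^2\ell\,.
\end{equation}
Together with Eq.~(\ref{error}), this proves Eq.~(\ref{opt}).

To prove Eq.~(\ref{phase}), we take $\Omega=1$ instead. Then $F(s)\le3s/2$, and hence $\int_0^2\dd s\,|A(s)|^2/s\le3\ell/(4\pi)$. The mean of $\ee^{\ii hs}$ over $I$ has modulus at most $\min(1,2/(s\ell))$. A second application of the Cauchy--Schwarz inequality gives
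\begin{equation}
\left|\frac1\ell\int_I\dd h\,g_I\right|^2\le\frac{3\ell}{4\pi}\int_0^2\dd s\;s\,\min\Big(1,\frac4{s^2\ell^2}\Big)=\frac{3\,(2+4\ln\ell)}{4\pi\ell}\le\frac{\epsilon_\ell^2}4\,.
\end{equation}
Taking the square root and adding the error $\epsilon_\ell$ completes the proof.

\subsection{The sum rule}

Let $w_a({\bm n})$ and $w_b({\bm n})$ be the lengths of the components of ${\bm d}_a$ and $\tilde{\bm d}_b$ orthogonal to ${\bm n}$, and let ${\bm e}_a({\bm n})$ and ${\bm e}_b({\bm n})$ be their directions. With ${\bm q}=(n_y,n_z)$, the maps $(V_if)({\bm n})=\sqrt u\,f({\bm q})\,{\bm e}_i({\bm n})$ are real isometries on the square-integrable functions on the unit disc. For fixed $h$, the coupling $g(h,{\bm\varrho})$ therefore has the form (\ref{form}) with $\nu=2$, ${\bm y}={\bm\varrho}$ and
\begin{equation}
\tau=V_b^\dagger TV_a\,,\qquad f_i({\bm q})=\sqrt{\frac3{4\pi u}}\;w_i({\bm n})\,\ee^{\ii hu}\,.
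\end{equation}
By Eq.~(\ref{error}) and dominated convergence on the finite interval $I$, it suffices to prove Eq.~(\ref{sum}) for $g_B$. With ${\bm r}=(h,{\bm\varrho})$ and $K({\bm n}',{\bm n})=\sqrt{uu'}\,\tau_B({\bm q}',{\bm q})$, we have
\begin{equation}
g_B({\bm r})=\frac3{4\pi}\int_{\cal S}\dd{\bm n}\int_{\cal S}\dd{\bm n}'\,w_a({\bm n})\,w_b({\bm n}')\,K({\bm n}',{\bm n})\,\ee^{\ii({\bm n}+{\bm n}')\cdot{\bm r}}\,,
\end{equation}
while Eq.~(\ref{rows}) becomes
\begin{equation}\label{rowsK}
\int_{\cal S}\dd{\bm n}'\,|K|^2\le\frac{u\,|B|}{4\pi^2}\,,\qquad\int_{\cal S}\dd{\bm n}\,|K|^2\le\frac{u'\,|B|}{4\pi^2}\,.
\end{equation}

Next we use a change of variables which is familiar from Fourier restriction theory \cite{Foschi}. The pairs of unit vectors with a given sum ${\bm Q}={\bm n}+{\bm n}'$ form a circle, which we parametrise by an angle $\phi$. If $\theta$ is the angle between ${\bm n}$ and ${\bm n}'$, then $\dd{\bm n}\,\dd{\bm n}'=\sin\theta\,\dd\theta\,\dd\hat{\bm Q}\,\dd\phi$ and $Q^2=2+2\cos\theta$. Hence $\dd{\bm n}\,\dd{\bm n}'=\dd^3{\bm Q}\,\dd\phi/Q$. We set $K=0$ outside ${\cal S}\times{\cal S}$. Plancherel's theorem and the Cauchy--Schwarz inequality on each circle then give
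\begin{equation}
\int_{\mathbb R^3}\dd^3{\bm r}\,|g_B|^2=\frac{9\pi}2\int\frac{\dd^3{\bm Q}}{Q^2}\left|\int\dd\phi\,w_aw_bK\right|^2\le9\pi^2\int_{\cal S}\dd{\bm n}\int_{\cal S}\dd{\bm n}'\,\frac{w_a^2w_b^2}{Q}\,|K|^2\,.
\end{equation}
Both directions lie in the same hemisphere, so that $Q\ge u+u'\ge2\sqrt{uu'}$. Consequently,
\begin{equation}
\frac{w_a^2w_b^2}Q\le\frac14\left(\frac{w_a^4}u+\frac{w_b^4}{u'}\right).
\end{equation}
Moreover, $\int_{\cal S}\dd{\bm n}\,w_i^4=16\pi/15$ for every dipole orientation, since $w_i$ is even in ${\bm n}$. Using Eq.~(\ref{rowsK}), we arrive at
\begin{equation}
\int_{\mathbb R^3}\dd^3{\bm r}\,|g_B|^2\le\frac{9\pi^2}4\cdot\frac{|B|}{4\pi^2}\cdot\frac{32\pi}{15}=\frac{6\pi}5\,|B|=\frac35\,\lambda_0\,|B|\,,
\end{equation}
which proves Eq.~(\ref{sum}).

To see that the constant is sharp, let $T$ be the transmission operator of empty space multiplied by $\ee^{-2\ii wu}$. This is the action of a negative-index slab of thickness $w$ on propagating waves \cite{KF}. For ${\bm d}_a={\bm d}_b=\hat{\bm x}$, we find that
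\begin{equation}
g(h,{\bm\varrho})=\frac32\int_0^1\dd u\,(1-u^2)\,\ee^{2\ii(h-w)u}\,,\qquad
\int_{\mathbb R}\dd h\,|g|^2=\frac{9\pi}4\int_0^1\dd u\,(1-u^2)^2=\frac{6\pi}5\,.
\end{equation}
The interval $I=(3w/4,5w/4)$ lies outside the slab, and the integral over $I$ tends to this value as $w\to\infty$.

\begin{thebibliography}{99}
\bibitem{Dicke} R. H. Dicke, Phys. Rev. {\bf 93}, 99 (1954).
\bibitem{FW} N. Furtak-Wells, B. Dawson, T. Mann, G. Jose and A. Beige, {\em Mirror-mediated ultralong-range atomic dipole-dipole interactions}, arXiv:2305.18826.
\bibitem{KF} J. K\"astel and M. Fleischhauer, {\em Sub- and super-radiance over macroscopic distances using a perfect lens with negative refraction}, arXiv:quant-ph/0404063.
\bibitem{Jha} P. K. Jha, N. Shitrit, J. Kim, X. Ren, Y. Wang and X. Zhang, ACS Photonics {\bf 5}, 971 (2018).
\bibitem{Olivera} A. Olivera, K. Sinha and P. Solano, {\em Dipole-dipole interactions through a lens}, arXiv:2204.00601.
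\bibitem{Solano} P. Solano {\em et al.}, Nat. Commun. {\bf 8}, 1857 (2017).
\bibitem{Riley} H. Riley, E. Lassalle, D. Romero Abujetas, A. Stokes, R. Paniagua-Dom\'inguez and A. Nazir, arXiv:2505.15751.
\bibitem{Eyles} D. Eyles, E. Lassalle, A. Stokes, A. Nazir and R. Paniagua-Dom\'inguez, arXiv:2602.04627.
\bibitem{Vaidya} V. D. Vaidya {\em et al.}, {\em Tunable-range, photon-mediated atomic interactions in multimode cavity QED}, arXiv:1708.08933.
\bibitem{BW} M. Born and E. Wolf, {\em Principles of Optics}, 7th ed. (Cambridge University Press, 1999), Sec.~4.5.
\bibitem{Courtial} J. Courtial, {\em Geometric limits to geometric optical imaging with infinite, planar, non-absorbing sheets}, arXiv:0901.3669.
\bibitem{Dung} H. T. Dung, L. Kn\"oll and D.-G. Welsch, Phys. Rev. A {\bf 66}, 063810 (2002).
\bibitem{Reck} M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. {\bf 73}, 58 (1994).
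\bibitem{Miller13} D. A. B. Miller, Photon. Res. {\bf 1}, 1 (2013).
\bibitem{Miller23} D. A. B. Miller, Science {\bf 379}, 41 (2023).
\bibitem{Bryngdahl} O. Bryngdahl, J. Opt. Soc. Am. {\bf 64}, 1092 (1974).
\bibitem{NH} L. Novotny and B. Hecht, {\em Principles of Nano-Optics}, 2nd ed. (Cambridge University Press, 2012).
\bibitem{Foschi} D. Foschi, J. Funct. Anal. {\bf 268}, 690 (2015).
\end{thebibliography}

\end{document}
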